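\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Ham}{\mathrm{H}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[$\wedge$-transitive digraphs with product action]{A short proof of the classification of $\wedge$-transitive digraphs with product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morris and Spiga on $\wedge$-transitive digraphs that admit a group of product action type. We also determine the Cayley digraphs that have to be excluded from the original statement.
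\end{abstract}
\maketitle

\section{Introduction}

The study of primitive distance-transitive graphs rests on a reduction theorem of Praeger, Saxl and Yokoyama~\cite{PSY}. One step in that reduction shows that a group in product action leads only to Hamming graphs and to the complements of those of diameter two. Morris and Spiga~\cite{MS} extended this step to imprimitive groups and to digraphs, without using the Classification of Finite Simple Groups. Their hypothesis is \emph{$\wedge$-transitivity}: the group is transitive on arcs, and on ordered pairs of distinct non-adjacent vertices with a common out-neighbour. Under this hypothesis a further family $X_q(n)$ appears. For undirected graphs and primitive groups, see also Jin~\cite{Jin}, who assumes $2$-geodesic-transitivity.

We give a shorter proof of the Morris--Spiga theorem, in the following form. The terminology is explained in Section~\ref{notation} and the digraphs are described in Section~\ref{examples}.

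\begin{theorem}\label{main}
Let $G$ be a group of product action type on $\Delta^n$ with base $N=T^n$, and let $m=|\Delta|$. If $G$ acts $\wedge$-transitively on a connected digraph $\Gamma$ with vertex set $\Delta^n$, then $\Gamma$ is isomorphic to one of:
\begin{itemize}
\item[(i)] the Hamming graph $\Ham(m,n)$;
\item[(ii)] the complement of $\Ham(m,2)$;
\item[(iii)] the oriented digraph $X_q(n)$, with $q\geq 7$;
\item[(iv)] $X_3(n)$, or the $n$th cartesian power of a Paley tournament.
\end{itemize}
In case~{\rm(iv)}, $T$ is soluble and has a characteristic subgroup $R$ that is regular on $\Delta$, so $\Gamma$ is a Cayley digraph on the normal subgroup $R^n$ of $G$.
\end{theorem}

The list in~\cite[Theorem~1.1]{MS} consists of (i)--(iii), under the assumption that $\Gamma$ is not a Cayley digraph on $N$. Since $N$ is non-regular by definition, this assumption taken literally excludes nothing, and the digraphs in~(iv) do then occur (Lemma~\ref{occur}). Morris and Spiga set these aside as Cayley digraphs, and at the relevant points of their proof they treat $T$ as a socle. Theorem~\ref{main} gives exactly their list under either reading. Case~(iv) is impossible if $\Gamma$ is not a Cayley digraph on a normal subgroup of $G$ contained in $N$. It is also impossible if $T$ is a socle, because a soluble socle is abelian and a transitive abelian group is regular.

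The main saving occurs when adjacent vertices differ in more than one coordinate. In~\cite{MS} this case takes twenty-two lemmas and corollaries, with separate analyses of graphs and of oriented digraphs. We look instead at the graph that the non-adjacent pairs with a common out-neighbour induce on a single coordinate. It turns out to be connected with complete neighbourhoods, so the group on that coordinate is $2$-transitive (Lemma~\ref{twotrans}). Two short counts then finish the case. The reduction to $n=2$ and the parity count are streamlined from~\cite[Lemmas~5.1 and~5.21]{MS}.

When adjacent vertices differ in one coordinate, $\Gamma$ is a cartesian power, and we must identify its factor. The combinatorial step, Lemma~\ref{double}, is a symmetric case of a theorem of J{\o}rgensen~\cite[Section~4.1]{Jor} and overlaps with~\cite[Proposition~4.3]{MS}; our proof of it adapts theirs. The passage to dihedral Sylow $2$-subgroups is also in~\cite{MS}, and goes back at least to Babai and Cameron~\cite{BC}. Like~\cite{MS}, we then use the Gorenstein--Walter theorem. However, we recognise the factor from the tournament on one neighbourhood, rather than by recognising the group $\SL(2,q)$. This removes the need for Walter's theorem on abelian Sylow $2$-subgroups, for Schur multipliers, and for tables of $2$-transitive groups. No result of~\cite{MS} is assumed, and the Classification is not used.

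\section{Notation and a basic reduction}\label{notation}

All sets are finite and digraphs have no loops. We write $u\to v$ for an arc, and $\Gamma^+(u)$ and $\Gamma^-(u)$ for the sets of out- and in-neighbours of $u$. Two vertices are \emph{adjacent} if there is an arc between them in at least one direction; connectedness and distance refer to adjacency. A digraph is a \emph{graph} if the reverse of every arc is an arc, and is \emph{oriented} if the reverse of no arc is an arc. An arc-transitive digraph is one or the other. We write $A^2_+\Gamma$ for the set of ordered pairs of distinct non-adjacent vertices with a common out-neighbour.

Let $H$ be a transitive permutation group on $\Delta$, and let $n\geq2$. An \emph{orbital digraph} of $H$ has vertex set $\Delta$, and its arcs form one $H$-orbit. The \emph{cartesian power} $X^{\square n}$ of a digraph $X$ on $\Delta$ has vertex set $\Delta^n$, with $u\to v$ if $u_i\to v_i$ in $X$ for some $i$ and $u_j=v_j$ for all $j\neq i$.

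The group $H\wr\Sym(n)$ acts on $\Delta^n$ and preserves the Hamming distance $d_H(u,v)=|\{i:u_i\neq v_i\}|$. We say that an element $g$ \emph{carries coordinate $i$ to coordinate $j$ by $h\in H$} if $(v^g)_j=v_i^h$ for all $v\in\Delta^n$.

\begin{definition}
Let $T$ be a transitive, non-regular, normal subgroup of $H$, and put $N=T^n$. A group $G$ with $N\leq G\leq H\wr\Sym(n)$ is of \emph{product action type with base $N$} if it permutes the $n$ coordinates transitively.
\end{definition}

From now on $G$ and $\Gamma$ are as in Theorem~\ref{main}. Fix $\delta\in\Delta$, put $\alpha=(\delta,\ldots,\delta)$, and choose $\beta\in\Gamma^-(\alpha)$. As $G=NG_\alpha$, the stabiliser $G_\alpha$ is transitive on the coordinates. The next lemma incorporates the usual normalisation of $H$.

\begin{lemma}\label{power}
We may assume that every $G$-orbit of ordered pairs at Hamming distance $1$ is the arc set of $X^{\square n}$, for some orbital digraph $X$ of $H$.
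\end{lemma}

\begin{proof}
For each $i$, choose $g_i\in G$ carrying coordinate $1$ to coordinate $i$, by $h_i$ say, with $g_1=1$. Relabel the vertices by $(h_1^{-1},\ldots,h_n^{-1})$. This leaves $N$ unchanged and makes every $h_i$ trivial. Now $g$ carries $i$ to $j$ by $h$ if and only if $g_igg_j^{-1}$ carries $1$ to $1$ by $h$. Replace $H$ by the group induced on coordinate $1$ by its stabiliser in $G$. Then still $T\trianglelefteq H$ and $G\leq H\wr\Sym(n)$, and for all $i$, $j$ and $h\in H$, some element of $G$ carries $i$ to $j$ by $h$.

Let $X$ be an orbital digraph of $H$. Then $G$ preserves $X^{\square n}$. Take arcs $(u,v)$ and $(u',v')$ of $X^{\square n}$ that change coordinates $i$ and $j$ respectively, and choose $h\in H$ with $(u_i,v_i)^h=(u'_j,v'_j)$. Apply an element of $G$ carrying $i$ to $j$ by $h$, and then correct the coordinates other than $j$ by an element of $N$. This maps $(u,v)$ to $(u',v')$. So the arcs of $X^{\square n}$ form one $G$-orbit, and every pair at Hamming distance $1$ lies in such an orbit.
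\end{proof}

\subsection{Structure of the paper}
After the examples in Section~\ref{examples}, we treat $d_H(\alpha,\beta)=1$ in Section~\ref{one} and $d_H(\alpha,\beta)\geq2$ in Section~\ref{two}. These two sections are independent. Theorem~\ref{main} is the combination of Corollary~\ref{caseone} and Proposition~\ref{casetwo}.

\section{The examples}\label{examples}

The Hamming graph $\Ham(m,n)$ is $K_m^{\square n}$. For the other examples, let $q\equiv3\pmod4$ be a prime power, so that $-1$ is not a square in $\F_q$.

\begin{example}\label{paley}
The \emph{Paley tournament} $P_q$ has vertex set $\F_q$, with $a\to b$ when $b-a$ is a non-zero square. Let $B_q$ be the group of maps $a\mapsto sa+c$ with $s$ a non-zero square and $c\in\F_q$. Its two orbits on ordered pairs of distinct elements are the arcs of $P_q$ and their reverses. Since $a\mapsto-a$ interchanges these orbits, every $B_q$-invariant tournament on $\F_q$ is isomorphic to $P_q$.
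\end{example}

\begin{example}\label{Xq}
For a non-zero vector $v\in\F_q^2$, let $[v]$ be the set of multiples of $v$ by non-zero squares. The digraph $X_q$ has these $2(q+1)$ sets as vertices, with $[v]\to[w]$ when $\det(v,w)$ is a non-zero square. It is oriented, and $\SL(2,q)$ is transitive on its vertices and on its arcs. The only other vertex not adjacent to $[v]$ is $[-v]$, and
\[
[v]\to[w]\quad\Longleftrightarrow\quad[w]\to[-v].
\]
The map $a\mapsto[-a,1]$ is an isomorphism from $P_q$ to the tournament induced on $X_q^+([1,0])$.

We put $X_q(n)=X_q^{\square n}$. In~\cite{MS} the arcs of this power are reversed, which gives an isomorphic digraph: interchange the two entries of every vector.
\end{example}

The following lemma is needed only to show that case~(iv) cannot be omitted.

\begin{lemma}\label{occur}
Let $(X,H)$ be $(P_q,B_q)$ with $q\geq7$, or $(X_q,\SL(2,q))$, and let $T=H$. Then $H\wr\Sym(n)$ is of product action type and is $\wedge$-transitive on $X^{\square n}$.
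\end{lemma}

\begin{proof}
The group $H$ is arc-transitive of valency greater than $1$, so it is not regular. Any two in-neighbours of a vertex of $X$ are adjacent. Hence two distinct in-neighbours of $\alpha$ are non-adjacent exactly when they differ from $\alpha$ in different coordinates. The stabiliser $H_\delta\wr\Sym(n)$ is transitive on such ordered pairs, and on the in-neighbours of $\alpha$.
\end{proof}

For instance, $P_7^{\square2}$ is oriented and has an odd number of vertices, so it does not appear in (i)--(iii).

\section{The case $d_H(\alpha,\beta)=1$}\label{one}

We use the following published results. None of them is needed when $\Gamma$ is a graph. The Klein four-group is counted as dihedral.

\begin{itemize}
\item[(A)] An arc-transitive tournament with more than one vertex is a Paley tournament, and its automorphism group is soluble, being a subgroup of $\mathrm{A\Gamma L}(1,q)$ (Berggren~\cite{Berg}).
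\item[(B)] A minimal normal subgroup of a $2$-transitive group is either elementary abelian and regular, or non-abelian simple and primitive (Burnside; see~\cite[Theorem~4.3]{Cam}).
\item[(C)] A $2$-group with a unique involution is cyclic or generalised quaternion. A non-abelian simple group of even order has non-cyclic Sylow $2$-subgroups \cite[III.8.2 and IV.2.8]{Hup}.
\item[(D)] A non-abelian simple group with dihedral Sylow $2$-subgroups is $\Alt(7)$ or $\PSL(2,r)$ with $r\geq5$ odd (Gorenstein and Walter~\cite{GW}).
\item[(E)] Every maximal subgroup of $\Alt(7)$ has even order~\cite{Atlas}. For odd $r\geq5$, a subgroup of odd order in $\PSL(2,r)$ fixes a point of the projective line or lies in a dihedral subgroup of order $r+1$ (Dickson; see~\cite[II.8.27]{Hup}).
\end{itemize}

\begin{lemma}\label{double}
Let $X$ be a connected oriented orbital digraph of $H$, of valency $q\geq2$, in which any two in-neighbours of a vertex are adjacent. Suppose that $X$ is not a tournament. Then each $X^+(x)$ induces a tournament, each vertex $x$ is non-adjacent to exactly one other vertex $x^*$, and
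\begin{equation}\label{rule}
x\to y\quad\Longleftrightarrow\quad y\to x^*.
\end{equation}
\end{lemma}

\begin{proof}
Count the triples $(x,y,w)$ with $x\to y$, $x\to w$ and $y\to w$. Each $w$ occurs in exactly $\binom q2$ of them, and each $x$ in at most $\binom q2$. So each $x$ occurs in exactly $\binom q2$, that is, $X^+(x)$ induces a tournament. This tournament is vertex-transitive under $H_x$, and hence strongly connected.

It follows that two vertices at distance $2$ have neither a common in-neighbour nor a common out-neighbour, so they are joined by a directed path of length $2$. Call $w$ an \emph{opposite} of $u$ if $u$ and $w$ are non-adjacent and $u\to v\to w$ for some $v$. Since $X$ is connected, vertex-transitive and not a tournament, every vertex has an opposite.

Let $w$ be an opposite of $u$. Suppose that $s,t\in X^+(u)$, with $s\to t$ and $s\to w$. Then $t$ and $w$ are adjacent, as both lie in $X^+(s)$. We cannot have $w\to t$, since $u$ and $w$ have no common out-neighbour. So $t\to w$. Strong connectivity now gives $X^+(u)\subseteq X^-(w)$, and equality holds as both sets have size $q$.

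Two distinct opposites $w,w'$ of $u$ would have a common in-neighbour, so they would be adjacent, say $w\to w'$. Then $w\in X^-(w')=X^+(u)$, which is false. Thus $u$ has a unique opposite $u^*$, and~\eqref{rule} holds.

Next take $u\to v$, and let $t$ be an out-neighbour of $u^*$ in the tournament $X^+(v)$. As $u\to v\to t$ and $t\neq u^*$, the vertex $t$ is adjacent to $u$. But $t\notin X^-(u^*)=X^+(u)$, so $u^*\to t\to u$. Hence $u^{**}=u$.

Consequently $u^*$ is the only vertex at distance $2$ from $u$, and by~\eqref{rule} it has the same neighbours as $u$. So no vertex is at distance $3$ from $u$.
\end{proof}

\begin{proposition}\label{factor}
Let $X$ be a connected orbital digraph of $H$ in which any two in-neighbours of a vertex are adjacent. Then $X$ is isomorphic to $K_m$, to $P_m$, or to some $X_q$. If $X$ is $P_m$ or $X_3$, then $T$ is soluble and has a characteristic subgroup that is regular on $\Delta$.
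\end{proposition}

\begin{proof}
If $X$ is a graph, then it has no two vertices at distance $2$, so it is complete. Assume that $X$ is oriented, of valency $q$. A directed cycle has a regular automorphism group, whereas $T$ is not regular, so $q\geq2$.

Suppose that $X$ is a tournament. By~(A), $X\cong P_m$ and $T$ is soluble. A block of $H$ with more than one point contains an arc; then every arc lies within a block, and so the block is $\Delta$. Thus $H$ is primitive. The last non-trivial term of the derived series of $T$ is abelian and normal in $H$, so it is transitive and therefore regular.

In the remaining case Lemma~\ref{double} applies. Fix a vertex $u$, and call the sets $\{x,x^*\}$ \emph{antipodal pairs}. By~\eqref{rule}, an arc $x\to y$ determines all the arcs between two antipodal pairs, namely
\[
x\to y\to x^*\to y^*\to x.
\]
So $z\colon x\mapsto x^*$ is an automorphism of $X$, and $\{u\}\cup X^+(u)$ meets every antipodal pair exactly once. In particular, $X$ is determined up to isomorphism by the tournament on $X^+(u)$. The same rule holds in Example~\ref{Xq}, so to obtain $X\cong X_q$ it suffices to show that this tournament is $P_q$.

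An automorphism fixing $u$ and every antipodal pair preserves $X^+(u)$, and so is trivial. Thus only $1$ and $z$ fix every antipodal pair. An involution cannot interchange adjacent vertices, so it fixes every antipodal pair. Since $|\Delta|=2(q+1)$ is even, $H$ contains an involution. Therefore $z$ is the unique involution of $H$, and $|H_u|$ is odd.

The group $\overline H=H/\langle z\rangle$ acts faithfully on the $q+1$ antipodal pairs. The stabiliser of $\{u,u^*\}$ is isomorphic to $H_u$, and it acts on the other pairs as $H_u$ acts on $X^+(u)$. So $\overline H$ is $2$-transitive with point stabilisers of odd order, and its degree $q+1$ is even. By~(C), every $2$-subgroup of $\overline H$ is cyclic or dihedral. Let $M$ be a minimal normal subgroup of $\overline H$, and apply~(B).

If $M$ is elementary abelian and regular, then it is a $2$-group, so $q+1=|M|\leq4$ and $q=3$. The vertex-transitive tournament on $X^+(u)$ is then $P_3$, and $X\cong X_3$. Moreover $|H_u|=3$, so $|H|=24$, and $T=H$ because $T$ is not regular. The preimage of $M$ is a normal Sylow $2$-subgroup of $T$. It has order $8$ and meets $H_u$ trivially, so it is regular, and $T$ is soluble.

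Otherwise $M$ is simple and primitive, so a point stabiliser $M_0$ is a maximal subgroup of odd order. By (C), (D) and~(E), we have $M\cong\PSL(2,r)$ with $r\geq5$ odd, and $M_0$ is the stabiliser of a point of the projective line. Hence $r=q$, and $q\equiv3\pmod4$ because $|M_0|=q(q-1)/2$ is odd. The group $M_0$ acts on the other $q$ points as $B_q$ acts on $\F_q$. By Example~\ref{paley}, the tournament on $X^+(u)$ is $P_q$. So $X\cong X_q$, with $q\geq7$.
\end{proof}

\begin{corollary}\label{caseone}
If $d_H(\alpha,\beta)=1$, then {\rm(i)}, {\rm(iii)} or {\rm(iv)} of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{power}, $\Gamma=X^{\square n}$ for an orbital digraph $X$ of $H$, and $X$ is connected because $\Gamma$ is. Two in-neighbours of $\alpha$ that differ from $\alpha$ in different coordinates are at Hamming distance $2$, so they are non-adjacent. By $\wedge$-transitivity, every pair in $A^2_+\Gamma$ is at Hamming distance $2$. For distinct $x,y\in X^-(\delta)$, the in-neighbours $(x,\delta,\ldots,\delta)$ and $(y,\delta,\ldots,\delta)$ of $\alpha$ must therefore be adjacent. Hence $x$ and $y$ are adjacent in $X$, and Proposition~\ref{factor} applies.
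\end{proof}

\section{The case $d_H(\alpha,\beta)\geq2$}\label{two}

Throughout this section $d=d_H(\alpha,\beta)\geq2$. All adjacent pairs are at Hamming distance $d$. For vertices $u$ and $v$, put
\[
S(u,v)=\{i:T_{u_i}\neq T_{v_i}\}.
\]
Then $|S(u,v)|\leq d_H(u,v)$. Since $T\trianglelefteq H$, the number $|S(u,v)|$ is $G$-invariant, so it takes a single value $s$ on adjacent pairs. Point stabilisers in $T$ have equal orders, so $i\in S(u,v)$ if and only if $T_{v_i}$ moves $u_i$. The action of $N_\alpha=(T_\delta)^n$ therefore gives the following.
\begin{itemize}
\item[$(*)$] If $u\to\alpha$, then the entries of $u$ in any chosen subset of $S(u,\alpha)$ can all be changed, keeping the other entries fixed, to give another in-neighbour of $\alpha$.
\end{itemize}

\begin{lemma}\label{ntwo}
We have $n=d=s=2$, and the pairs in $A^2_+\Gamma$ are at Hamming distance $1$. In particular:
\begin{itemize}
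\item[$(\dagger)$] two vertices at Hamming distance at least $2$ with a common out-neighbour are adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
If $s=0$, then adjacent vertices have the same stabiliser in $N$. By connectedness $N_\alpha=1$, contrary to the non-regularity of $T$. So $s\geq1$, and by~$(*)$ there are two in-neighbours of $\alpha$ at Hamming distance $1$. They are non-adjacent, so by $\wedge$-transitivity all pairs in $A^2_+\Gamma$ are at Hamming distance $1$. This proves~$(\dagger)$.

If $s\geq2$, then $(*)$ gives two in-neighbours of $\alpha$ at Hamming distance exactly $2$. By~$(\dagger)$ they are adjacent, so $d=2$ and $s=2$. It remains to exclude $s<n$.

Suppose that $s<n$, and put $I=S(\beta,\alpha)$. As $G_\alpha$ is transitive on the coordinates, there is $\gamma\in\Gamma^-(\alpha)$ such that $J=S(\gamma,\alpha)$ differs from $I$. If $s=1$, then $S(\beta,\gamma)=I\cup J$ has size $2$. So $\beta$ and $\gamma$ are adjacent by~$(\dagger)$, contradicting $s=1$. If $s=d=2$, then $I$ and $J$ are exactly the sets of coordinates in which $\beta$ and $\gamma$, respectively, differ from $\alpha$. Using~$(*)$, choose $\gamma$ to differ from $\beta$ throughout $J$. Then $d_H(\beta,\gamma)=|I\cup J|\geq3$, and $(\dagger)$ contradicts $d=2$.
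\end{proof}

The vertex set is now $\Delta\times\Delta$. Its \emph{lines} are the rows $\{x\}\times\Delta$ and the columns $\Delta\times\{y\}$, and $G$ permutes them. Two vertices on a line are never adjacent.

\begin{lemma}\label{twotrans}
The group $H$ is $2$-transitive, and $A^2_+\Gamma$ consists of all pairs at Hamming distance $1$. There is an integer $a\geq2$ such that, for each vertex $v$, every line missing $v$ contains exactly $a$ in-neighbours of $v$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{power} and~\ref{ntwo}, $A^2_+\Gamma$ is the arc set of $Y^{\square2}$ for an orbital digraph $Y$ of $H$. Since $A^2_+\Gamma$ is symmetric, $Y$ is a graph. We show that it is complete.

By~$(*)$, $\Gamma^-(\alpha)$ contains a rectangle $\{x,x'\}\times\{y,y'\}$ with $x\neq x'$ and $y\neq y'$. Its sides lie in $A^2_+\Gamma$, so $\{x,x'\}$ and $\{y,y'\}$ are edges of $Y$. By~$(\dagger)$, its corners $(x,y)$ and $(x',y')$ are adjacent in $\Gamma$. Arc-transitivity now gives:
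\begin{itemize}
\item[$(\ddagger)$] if $u$ and $v$ are adjacent in $\Gamma$, then $u_i$ and $v_i$ are adjacent in $Y$ for $i=1,2$.
\end{itemize}
In particular, $Y$ is connected.

By $\wedge$-transitivity, $G_\alpha$ is transitive on the vertices $(p,\delta)$ and $(\delta,p)$, where $p$ ranges over the neighbours of $\delta$ in $Y$. Each of these vertices lies on just one line missing $\alpha$, namely $\{p\}\times\Delta$ or $\Delta\times\{p\}$ respectively. So all these lines contain the same number $a$ of in-neighbours of $\alpha$. By~$(\ddagger)$ the row $\{x\}\times\Delta$ is among them, so $a\geq2$.

Thus any two distinct neighbours $p,p'$ of $\delta$ in $Y$ are the first entries of in-neighbours $u,u'$ of $\alpha$. Either $u$ and $u'$ are adjacent, or $(u,u')\in A^2_+\Gamma$. In both cases $p$ and $p'$ are adjacent in $Y$. So $Y$ is a connected graph with complete neighbourhoods, and is therefore complete. All the assertions follow.
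\end{proof}

\subsection{$\Gamma$ cannot be oriented}

\begin{lemma}\label{undirected}
$\Gamma$ is a graph.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is oriented. By Lemma~\ref{twotrans}, $\Gamma^-(\alpha)$ has $a(m-1)$ elements, of which $2a-1$ lie on a line through $\beta$. By~$(\dagger)$, $\beta$ is adjacent to exactly the other
\[
a(m-1)-(2a-1)=a(m-3)+1
\]
elements. This number is even, because the oriented digraph induced on $\Gamma^-(\alpha)$ is vertex-transitive and so has equal in- and out-valency. Hence $m$ is even, and the transitive group $T$ contains an involution.

As $T$ is normal in the $2$-transitive group $H$, any two points of $\Delta$ are then interchanged by some element of $T$. So some element of $N=T\times T$ interchanges $\alpha$ and $\beta$, a contradiction.
\end{proof}

\subsection{Identifying the graph}

\begin{proposition}\label{casetwo}
$\Gamma$ is the complement of $\Ham(m,2)$.
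\end{proposition}

\begin{proof}
We first count the common neighbours of two vertices $v,v'$ in a row. Each of the $a(m-1)$ neighbours of $v$ has $a-1$ further neighbours in that row. By Lemma~\ref{twotrans}, the $m-1$ choices of $v'$ are equivalent under $G_v$. So $v$ and $v'$ have exactly $a(a-1)$ common neighbours, and this number is at least $a$.

Now let $d_H(u,v')=2$; we must show that $u$ is adjacent to $v'$. By Lemma~\ref{twotrans}, $u$ has a neighbour $v$ in the row of $v'$, and we may assume that $v\neq v'$. Suppose that $u$ is not adjacent to $v'$. The column of $u$ contains $a$ neighbours of $v$, one of which is $u$. So it contains at most $a-1$ common neighbours of $v$ and $v'$, and some common neighbour $w$ lies outside it.

The group $T_{v_1}\times1$ fixes $v$, $v'$ and every column, and it moves $w$ because $s=2$. We may therefore choose $w$ outside the row of $u$ as well. Then $u$ and $w$ are neighbours of $v$ at Hamming distance $2$, so they are adjacent by~$(\dagger)$. But now $u$ and $v'$ are neighbours of $w$ at Hamming distance $2$, so they too are adjacent. This contradiction completes the proof of the proposition, and of Theorem~\ref{main}.
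\end{proof}

\end{document}
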